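\documentclass[amsmath,amssymb,aip]{revtex4-2}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Gravitational Decoherence: A Ceiling for Every State of the Graviton Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravitational decoherence (GD) by the radiative fluctuations of the metric depends on their quantum state, which is unknown. The Anastopoulos-Blencowe-Hu (ABH) theory takes this state to be thermal, with a free noise temperature $\Theta$. This paper has two goals: (i) to bound GD for all states at once, and (ii) to draw the consequences for the ABH theory and its proposed tests. We work in linearized gravity, with an arbitrary apparatus whose coupling operators are bounded. We prove that a homogeneous background of energy density $\varepsilon$ changes any outcome probability by at most $s=\sqrt{16\pi G\varepsilon}\,I$, where $I$ depends only on the apparatus. If the background is stationary, or the experiment starts at a random time, the bound is $s^2/2$. Both constants are optimal. The bounds are non-perturbative, do not depend on the ultraviolet cut-off, and hold for non-classical and non-Gaussian states. We also find the smallest visibility that a given interferometer can have at a given $\varepsilon$. With the cosmological limit on $\varepsilon$, a one per cent loss of contrast requires a quadrupole difference of about $10^{-15}\,\mathrm{kg\,m^2}$ between the branches, whatever the value of $\Theta$.
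\end{abstract}

\maketitle

\section{Introduction}

No quantum system can be shielded from the fluctuations of the spacetime metric. General relativity (GR) and quantum field theory (QFT) therefore predict some gravitational decoherence (GD) without any new postulate. They fix the coupling of matter to the fluctuations, but they do not fix the state of the fluctuations.

This freedom is central to the theory of Anastopoulos and Hu \cite{AH13} and Blencowe \cite{Blencowe} (ABH), where the state is thermal with a free noise temperature $\Theta$. In their overview of the subject \cite{AH21}, Anastopoulos and Hu argue that $\Theta$ may be very large if gravity is emergent. They estimate heuristically that $\Theta<10^{-4}T_P$ from cosmology and, tentatively, that $\Theta<10^{-8}T_P$ from the solar system, where $T_P$ is the Planck temperature. They conclude that observable decoherence is still allowed.

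The fluctuations of an emergent spacetime need not be thermal, or Gaussian, or describable by a classical random field. So we ask how much decoherence GR and QFT allow when the state is left arbitrary.

\subsection{Decoherence by gravitons}

Earlier work on this question follows three lines.

\medskip

{\bf A) Master equations.} The ABH equations have been followed by many others \cite{Oniga,AGB}. In particular, Buza and Toro\v{s} \cite{BT} treat a harmonic oscillator in vacuum, coherent, number, thermal and squeezed graviton states, in the Born-Markov approximation. They find small effects for realistic parameters.

\medskip

{\bf B) Interferometers with prescribed paths.} Reynaud, Lamine and collaborators \cite{Reynaud,Lamine} expressed the loss of contrast through the spectrum of a classical stochastic background, to which they assigned an effective noise temperature. Steane \cite{Steane} analyzed scale-invariant spectra. Squeezed quantum states were studied in Refs.~\onlinecite{PWZ,KST}. The closest results to ours are those of Matsui \cite{Matsui1,Matsui2}. He writes the visibility exactly as the characteristic function of the graviton state, and evaluates it for vacuum and squeezed states. For a flat inflationary spectrum $\Omega_{\rm inf}$, and a mass $M$ displaced by $d$, he finds the decoherence exponent $\frac{\pi}{20}\Omega_{\rm inf}(Md^2H_0/\hbar)^2$, where $H_0$ is the Hubble constant.

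\medskip

{\bf C) Rigorous bounds for bosonic environments.} Refs.~\onlinecite{Mascherpa,LiuLu,Huang} bound the change in the dynamics of an open system when the bath correlation function is changed. They rely on Wick's theorem, so they require Gaussian baths. In quantum optimal transport \cite{GaoRouze,KR}, the Wasserstein distance between arbitrary bosonic states is bounded in terms of their mean total number of quanta. For a background that fills space, this number diverges with the volume.

\subsection{Features of this paper}

Our main result is a bound in which the state of the gravitons enters only through its energy density. The dynamics of the apparatus is arbitrary, the backreaction on the field is included, and the constants are optimal. To our knowledge, no bound of this generality has been given before. The energy density is the useful variable because it gravitates, so that cosmology limits it independently of the spectrum and the statistics.

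The proof borrows two ideas. One is to compare bosonic states along a semigroup, as in Refs.~\onlinecite{GaoRouze,KR}. The other is the Littlewood-Paley method of harmonic analysis \cite{Stein}, which recovers a function from the second derivative of its extension by the Poisson semigroup. The new step is to show that, in a stationary state, this second derivative is controlled by the normally ordered two-point function alone.

In Sec.~II, we specify the model. In Sec.~III, we state and prove the main result. In Sec.~IV, we solve the extremal problem for interferometers and constrain the ABH theory. In Sec.~V, we give estimates for proposed experiments. We set $\hbar=c=k_B=1$, except in numerical values.

\section{Matter in a graviton background}

\subsection{The coupling}

The ABH theory couples the transverse-traceless (TT) perturbation $\hat h_{ij}$ to matter through the Hamiltonian $-\frac12\int d^3x\,\hat h_{ij}\hat T^{ij}$. We call the matter system the {\em apparatus}. It includes everything that exchanges momentum with the test body, so that $\hat T^{\mu\nu}$ is conserved. We work in the interaction picture.

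Let $\hat D^{ij}=\frac12\int d^3x\,(x^i\hat T^{0j}+x^j\hat T^{0i})$, whose traceless part generates shears. Conservation implies that $d\hat D^{ij}/dt=\int d^3x\,\hat T^{ij}$. Hence, the ABH coupling equals $\hat H_I-\frac12\frac{d}{dt}[\hat h_{ij}(t,0)\hat D^{ij}]$, where
\begin{equation}
\hat H_I=\frac12\,\partial_t\hat h_{ij}(t,0)\,\hat D^{ij}-\frac12\int d^3x\,\big[\hat h_{ij}(t,{\bf x})-\hat h_{ij}(t,0)\big]\hat T^{ij}(t,{\bf x}). \label{HI}
\end{equation}
To first order in the coupling, the total derivative is removed by the unitary $\exp[-\frac{i}{2}\hat h_{ij}(t,0)\hat D^{ij}]$. This is the analogue of the Power-Zienau transformation of electrodynamics \cite{PZ}. It replaces TT coordinates by coordinates that measure proper length at the apparatus. A constant $h_{ij}$, which is pure gauge, drops out of Eq.~(\ref{HI}). We have made neither a long-wavelength nor a non-relativistic approximation.

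Eq.~(\ref{HI}) is of the form
\begin{equation}
\hat H_I(t)=\frac12\sum_\alpha \hat F_{\alpha,ij}(t)\,\hat S^{ij}_\alpha(t), \label{general}
\end{equation}
where the $\hat S_\alpha^{ij}$ are self-adjoint operators of the apparatus, and each $\hat F_{\alpha,ij}$ is either $\partial_t\hat h_{ij}$ at a point or a difference quotient $[\hat h_{ij}(t,{\bf x})-\hat h_{ij}(t,{\bf y})]/|{\bf x}-{\bf y}|$. The sum may be an integral. We take Eq.~(\ref{general}) as the definition of the model, and we treat it exactly.

As in the ABH theory, couplings quadratic in $\hat h_{ij}$ are omitted. At first order in the energy density, they only add their mean value to the Hamiltonian of the apparatus. We leave that Hamiltonian arbitrary and time-dependent. It may contain Newtonian interactions, counterterms, and couplings to ancillas that perform measurements and feedback.

We write $A=(\alpha,i,j)$. We assume that the $\hat S_A(t)$ are bounded, with $\int dt\sum_A\|\hat S_A(t)\|<\infty$ over the duration of the experiment. This describes an apparatus that is confined to a bounded region of its phase space. The dimension of its Hilbert space plays no role.

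\subsection{The states}

We quantize the field in a periodic box of volume $L^3$,
\begin{equation}
\hat h_{ij}(t,{\bf x})=\sum_k\sqrt{\frac{16\pi G}{L^3\omega_k}}\left(e^k_{ij}\,\hat a_k\,e^{i{\bf k}\cdot{\bf x}-i\omega_kt}+{\rm h.c.}\right).
\end{equation}
Here $k$ labels a wave vector ${\bf k}\neq0$ and a polarization, and $\omega_k=|{\bf k}|$. The two tensors $e^k_{ij}$ for each ${\bf k}$ are orthonormal. An ultraviolet regulator makes the number of modes finite. Neither the regulator nor $L$ appears in the bounds of Sec.~III.

For a graviton state $\hat w$ with occupation numbers $n_k=\langle\hat a_k^\dagger\hat a_k\rangle$, we define the energy density and an associated rate,
\begin{equation}
\varepsilon=\frac{1}{L^3}\sum_k\omega_kn_k,\qquad \gamma=\sqrt{16\pi G\varepsilon}.
\end{equation}
We call $\hat w$ {\em homogeneous} if $\langle\hat a_k^\dagger\hat a_l\rangle=0$ whenever $k$ and $l$ have different wave vectors. All translation-invariant states are homogeneous, and so is a coherent plane wave. We call $\hat w$ {\em stationary} if it commutes with the free Hamiltonian of the field.

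Eq.~(\ref{general}) can be written as $\hat H_I=\sum_{A,k}(u_{Ak}\hat a_k+{\rm h.c.})\hat S_A$, with
\begin{equation}
u_{Ak}(t)=\sqrt{\frac{4\pi G}{L^3\omega_k}}\;e^k_{ij}\,d_\alpha({\bf k},t),\qquad |d_\alpha({\bf k},t)|\le\omega_k.
\end{equation}
For the difference quotients, the inequality follows from $|e^{i{\bf k}\cdot{\bf x}}-e^{i{\bf k}\cdot{\bf y}}|\le\omega_k|{\bf x}-{\bf y}|$.

For a real function $g(\omega)$, let $\hat\Phi_A[g](t)=\sum_kg(\omega_k)u_{Ak}(t)\hat a_k$. In a homogeneous state, for every $\alpha$ and $t$,
\begin{equation}
\sum_{ij}\big\langle\hat\Phi_A[g]^\dagger\hat\Phi_A[g]\big\rangle\le\frac{4\pi G}{L^3}\sum_kg(\omega_k)^2\,\omega_kn_k\equiv{\cal N}[g]^2. \label{key}
\end{equation}
Indeed, homogeneity removes the cross terms between wave vectors, and the sum over $i,j$ removes those between polarizations. Note that ${\cal N}[1]=\gamma/2$.

\section{A ceiling for all states}

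\subsection{Key ideas and results}

An experiment starts at $t=0$ from a state $\hat\rho\otimes\hat w$, where $\hat\rho$ is the state of the apparatus. The total system evolves with the unitary $\hat U(t)$ generated by Eq.~(\ref{general}). An outcome is read at $t=t_f$, and it is represented by an operator $0\le\hat E\le1$ of the apparatus. Its probability is
\begin{equation}
p=\Tr[(\hat\rho\otimes\hat w)\hat P],\qquad \hat P=\hat U(t_f)^\dagger\hat E\,\hat U(t_f).
\end{equation}
We denote by $p_0$ the probability of the same outcome when $\hat w$ is the vacuum. Thus, $p_0$ contains all effects of vacuum fluctuations and spontaneous emission, and $p-p_0$ is the effect of the background.

Let $r_A(t)$ be half the width of the spectrum of $\hat S_A(t)$, and define
\begin{equation}
I=\int_0^{t_f}dt\sum_\alpha\Big(\sum_{ij}r_A(t)^2\Big)^{1/2},\qquad s=\gamma I. \label{s}
\end{equation}
In ordinary units, $I$ has the dimensions of a moment of inertia, and $s=\gamma I/\hbar$.

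\medskip
\noindent{\bf Theorem 1.} {\em For every homogeneous state $\hat w$,}
\begin{equation}
|p-p_0|\le s. \label{linear}
\end{equation}
{\em If $\hat w$ is also stationary, then}
\begin{equation}
|p-p_0|\le\frac{s^2}{2}=8\pi G\varepsilon I^2. \label{quadratic}
\end{equation}
{\em Neither constant can be reduced.}
\medskip

Since $\hat E$ is arbitrary, these are bounds on the trace distance between the final states of the apparatus with and without the background.

Eq.~(\ref{quadratic}) also applies to {\em every} state of finite energy, if the experiment is carried out at a random place and time. Averaging $p$ over the position of the apparatus, and over a long interval of starting times, amounts to averaging $\hat w$ over spacetime translations. The averaged state is homogeneous and stationary, and it has the same $\varepsilon$.

Eq.~(\ref{quadratic}) has the form of a second-order perturbative estimate. However, the higher terms of the Dyson series contain higher moments of the field, which $\varepsilon$ does not control, and vacuum contractions, which grow with the regulator. We avoid the series by attenuating the incoming background continuously, until only the vacuum remains. This leaves the vacuum fluctuations unchanged. The rate of change of $p$ is then determined by the response of the apparatus to a classical wave, which we compute first.

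\subsection{Response to a classical wave}

Conjugation with the displacement operator $\hat W=\exp\sum_k(\xi_k\hat a_k^\dagger-\bar\xi_k\hat a_k)$ replaces $\hat a_k$ by $\hat a_k+\xi_k$. It leaves $\hat E$ unchanged, and it adds to $\hat H_I$ the bounded term $\sum_Aj_A(t)\hat S_A(t)$, where $j_A=\sum_k(u_{Ak}\xi_k+\bar u_{Ak}\bar\xi_k)$. The expansion in $j_A$ converges in norm, and it gives
\begin{equation}
\hat W^\dagger\hat P\hat W=\hat P+\int dt\sum_Aj_A(t)\hat K_A(t)+\frac12\int dt\,dt'\sum_{AB}j_A(t)j_B(t')\hat K_{AB}(t,t')+O(\xi^3).
\end{equation}
In terms of the exact Heisenberg operators $\hat S^H_A(t)=\hat U(t)^\dagger\hat S_A(t)\hat U(t)$,
\begin{equation}
\hat K_A(t)=i[\hat S^H_A(t),\hat P],\qquad \hat K_{AB}(t,t')=\hat K_{BA}(t',t)=i[\hat S^H_B(t'),\hat K_A(t)]\quad(t'<t).
\end{equation}
Constants may be subtracted inside a commutator. We have $\|\hat P-\frac12\|\le\frac12$, and $\hat S_A^H$ differs from a constant by an operator of norm $r_A$. Therefore,
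\begin{equation}
\|\hat K_A(t)\|\le r_A(t),\qquad\|\hat K_{AB}(t,t')\|\le2r_A(t)r_B(t'). \label{Kbound}
\end{equation}
These are the only properties of $r_A$ that we use. For a particular outcome, any smaller functions that satisfy Eq.~(\ref{Kbound}) may be inserted in Eq.~(\ref{s}).

We now expand $\hat W^\dagger\hat P\hat W$ in commutators, and compare the coefficients of $\xi_l$ and of $\bar\xi_k\xi_l$. Between states with finitely many gravitons,
\begin{eqnarray}
{[}\hat P,\hat a_l^\dagger]&=&\int dt\sum_Au_{Al}(t)\hat K_A(t),\label{c1}\\
{[}\hat a_k,[\hat P,\hat a_l^\dagger]]&=&\int dt\,dt'\sum_{AB}\bar u_{Ak}(t)u_{Bl}(t')\hat K_{AB}(t,t').\label{c2}
\end{eqnarray}

\subsection{Attenuation of the background}

Let $\hat\Pi$ project onto the states with at most $N_0$ gravitons. We replace $\hat w$ by $\hat\Pi\hat w\hat\Pi$, without normalizing it. This preserves stationarity. It also preserves Eq.~(\ref{key}), with the original $n_k$ on the right-hand side, because $\hat\Phi_A^\dagger\hat\Phi_A$ is positive and commutes with $\hat\Pi$. We will bound $|p-p_0\Tr\,\hat w|$ for the truncated state, uniformly in $N_0$. Since $\hat\Pi\hat w\hat\Pi\to\hat w$ in trace norm as $N_0\to\infty$, this suffices.

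For a function $0\le z(\omega)\le1$, we pass each mode through a beam splitter with transmission amplitude $z(\omega_k)$ and vacuum in the other port, and we discard the reflected mode. The result $\hat w_z$ is positive, has the same trace as $\hat w$, and contains at most $N_0$ gravitons. Its normally ordered moments are those of $\hat w$, with a factor $z(\omega_k)$ for each $\hat a_k$ or $\hat a_k^\dagger$. We write $\langle\,\cdot\,\rangle_z=\Tr[(\hat\rho\otimes\hat w_z)\,\cdot\,]$. Then $\langle\hat P\rangle_z$ equals $p$ for $z=1$, and $p_0\Tr\,\hat w$ for $z=0$.

The average of $\hat P$ over $\hat\rho$ is an operator of the field. On the finite-dimensional range of $\hat\Pi$, it has the same matrix elements as a Hermitian normally ordered polynomial $\sum_{\mu\mu'}P_{\mu\mu'}\hat a^{\dagger\mu}\hat a^{\mu'}$, where $\mu$ and $\mu'$ are multi-indices. The coefficients are found recursively, in order of increasing degree. Hence, $\langle\hat P\rangle_z$ is a finite sum,
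\begin{equation}
\langle\hat P\rangle_z=\sum_{\mu\mu'}C_{\mu\mu'}(z),\qquad C_{\mu\mu'}(z)=P_{\mu\mu'}\Tr(\hat w\,\hat a^{\dagger\mu}\hat a^{\mu'})\prod_kz(\omega_k)^{\mu_k+\mu'_k}, \label{poly}
\end{equation}
with $C_{\mu'\mu}=\bar C_{\mu\mu'}$.

A monomial $\hat Y=\hat a^{\dagger\mu}\hat a^{\mu'}$ satisfies
\begin{equation}
[\hat Y,\hat a_l^\dagger]\hat a_l=\mu'_l\hat Y,\qquad\hat a_k^\dagger[\hat a_k,[\hat Y,\hat a_l^\dagger]]\hat a_l=\mu_k\mu'_l\hat Y.
\end{equation}
The expectation values of the left-hand sides in $\hat w_z$ involve only matrix elements of $\hat Y$ within the range of $\hat\Pi$. After summing over monomials, we may therefore replace the polynomial by $\hat P$ and use Eqs.~(\ref{c1}) and (\ref{c2}). With the notation $g\cdot\mu=\sum_kg(\omega_k)\mu_k$, we obtain
\begin{eqnarray}
\sum_{\mu\mu'}(g\cdot\mu')\,C_{\mu\mu'}(z)&=&\int dt\sum_A\big\langle\hat K_A(t)\,\hat\Phi_A[g](t)\big\rangle_z,\\
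\sum_{\mu\mu'}(g\cdot\mu)(g\cdot\mu')\,C_{\mu\mu'}(z)&=&\int dt\,dt'\sum_{AB}\big\langle\hat\Phi_A[g](t)^\dagger\hat K_{AB}(t,t')\,\hat\Phi_B[g](t')\big\rangle_z.
\end{eqnarray}

In these expressions, the annihilation operators act directly on the state, so no vacuum term appears when we estimate them. We use the Cauchy-Schwarz inequality
\begin{equation}
|\langle\hat X^\dagger\hat K\hat Y\rangle_z|\le\|\hat K\|\,\langle\hat X^\dagger\hat X\rangle_z^{1/2}\langle\hat Y^\dagger\hat Y\rangle_z^{1/2},
\end{equation}
then Eq.~(\ref{Kbound}), and then the Cauchy-Schwarz inequality for the sums over $i,j$. Attenuation replaces $g$ by $gz$ in Eq.~(\ref{key}). The result is
\begin{eqnarray}
\Big|\sum_{\mu\mu'}(g\cdot\mu')\,C_{\mu\mu'}(z)\Big|&\le&I\,{\cal N}[gz],\label{b1}\\
\Big|\sum_{\mu\mu'}(g\cdot\mu)(g\cdot\mu')\,C_{\mu\mu'}(z)\Big|&\le&2I^2\,{\cal N}[gz]^2.\label{b2}
\end{eqnarray}

\subsection{Proof of the two bounds}

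To prove Eq.~(\ref{linear}), we attenuate all modes equally. Let $z=\eta$ be constant, $g=1$, and $f(\eta)=\langle\hat P\rangle_z$. By Eq.~(\ref{poly}),
\begin{equation}
\eta f'(\eta)=2\,{\rm Re}\sum_{\mu\mu'}(g\cdot\mu')\,C_{\mu\mu'}(z).
\end{equation}
Since ${\cal N}[\eta]=\eta\gamma/2$, Eq.~(\ref{b1}) gives $|f'(\eta)|\le s$. Integration from $0$ to $1$ yields Eq.~(\ref{linear}).

To prove Eq.~(\ref{quadratic}), we attenuate each mode at a rate equal to its frequency. Let $z(\omega)=e^{-\omega y}$ with $y\geq0$, $g(\omega)=\omega$, and $f(y)=\langle\hat P\rangle_z$. Each term $C_{\mu\mu'}$ is proportional to $e^{-(\omega\cdot\mu+\omega\cdot\mu')y}$, and only the term $\mu=\mu'=0$ is constant. Hence, $f(\infty)=p_0\Tr\,\hat w$, and integration by parts gives
\begin{equation}
p-p_0\Tr\,\hat w=\int_0^\infty dy\,y\,f''(y). \label{LP}
\end{equation}

In a stationary state, $\Tr(\hat w\,\hat a^{\dagger\mu}\hat a^{\mu'})$ vanishes unless $\omega\cdot\mu=\omega\cdot\mu'$. Every non-zero term therefore satisfies
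\begin{equation}
(\omega\cdot\mu+\omega\cdot\mu')^2=4(\omega\cdot\mu)(\omega\cdot\mu').
\end{equation}
This identity eliminates the terms in which both derivatives act on annihilation operators, and which would require fourth moments of the field. By Eq.~(\ref{b2}),
\begin{equation}
|f''(y)|=4\Big|\sum_{\mu\mu'}(\omega\cdot\mu)(\omega\cdot\mu')\,C_{\mu\mu'}(z)\Big|\le\frac{32\pi GI^2}{L^3}\sum_k\omega_k^3n_k\,e^{-2\omega_ky}.
\end{equation}
We insert this in Eq.~(\ref{LP}), and use $\int_0^\infty dy\,y\,e^{-2\omega y}=1/(4\omega^2)$. We find that $|p-p_0\Tr\,\hat w|\le8\pi G\varepsilon I^2$, which proves Eq.~(\ref{quadratic}).

\subsection{The constants are optimal}

Consider a two-branch apparatus in the point-like limit, where only the first term of Eq.~(\ref{HI}) remains. Let $\hat D^{ij}(t)=q(t)e_{ij}\hat\sigma_z$, where $e_{ij}$ is a real polarization tensor of a mode of frequency $\omega$. The function $q(t)$ consists of two narrow pulses, with areas $q_0$ at $t=0$ and $-q_0$ at $t=\pi/\omega$. They open and close the superposition, and $s=2\gamma q_0$.

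We place the mode in a coherent state of energy density $\varepsilon$, so that $\langle\partial_t\hat h_{ij}(t,0)\rangle=2\gamma e_{ij}\cos(\omega t+\theta)$. In the limit of narrow pulses, this wave produces a relative phase $2s\cos\theta$ between the branches. If initially $\sigma_x=1$, then finally
\begin{equation}
\langle\hat\sigma_x+i\hat\sigma_y\rangle=V_0\,e^{2is\cos\theta},
\end{equation}
where $V_0$ is the visibility in the vacuum.

For $\theta=0$ and the outcome $\sigma_y=1$, we find $p-p_0=\frac12V_0\sin2s$. A uniform average over $\theta$ gives a stationary state. For this state and the outcome $\sigma_x=-1$, we find $p-p_0=\frac12V_0[1-J_0(2s)]$, where $J_0$ is the Bessel function. As $q_0\to0$, we have $V_0\to1$, and the two expressions are asymptotic to $s$ and $s^2/2$. This completes the proof of Theorem 1.

\section{Interferometers and the ABH theory}

\subsection{The smallest visibility at a given energy density}

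For an interferometer with prescribed paths, we can identify the most damaging background. Let the two branches have conserved c-number stress tensors, whose difference $\Delta T^{\mu\nu}$ vanishes outside a bounded region of spacetime. The visibility is exactly \cite{Matsui1}
\begin{equation}
V=|\Tr(\hat w\,e^{i\hat\phi})|,\qquad\hat\phi=\frac12\int d^4x\,\hat h_{ij}\Delta T^{ij}=\hat B+\hat B^\dagger,\qquad\hat B=\sum_k\beta_k\hat a_k.
\end{equation}
Here $\beta_k=\sqrt{4\pi G/(L^3\omega_k)}\,e^k_{ij}\Delta\tilde T^{ij}({\bf k})$, and $\Delta\tilde T^{ij}({\bf k})=\int d^4x\,\Delta T^{ij}e^{i{\bf k}\cdot{\bf x}-i\omega_kt}$. The total derivative of Sec.~II does not contribute, because the branches coincide initially and finally. In the vacuum, $V_0=e^{-\nu/2}$, where $\nu=\sum_k|\beta_k|^2$ is the number of gravitons radiated by $\Delta T^{\mu\nu}$. For representative experiments, $\nu$ is at most of order $10^{-60}$ \cite{Matsui1}.

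We define the effective quadrupole of the interferometer,
\begin{equation}
Q_*=\max_{\bf k}\frac{|\Delta\tilde T^{TT}({\bf k})|}{|{\bf k}|},
\end{equation}
where $|X|^2=\sum_{ij}|X^{ij}|^2$.

\medskip
\noindent{\bf Theorem 2.} {\em Let $V_{\min}$ be the infimum of $V$ over all homogeneous states of energy density $\varepsilon$, stationary or not. If $\gamma Q_*+\sqrt\nu\le\pi/2$, then}
\begin{equation}
\cos(\gamma Q_*+\sqrt\nu)\le V_{\min}\le\cos(\gamma Q_*). \label{Vmin}
\end{equation}
\medskip

For the lower bound, let $b^2=\langle\hat B^\dagger\hat B\rangle$. Homogeneity, and the Cauchy-Schwarz inequality over the polarizations $\lambda$, give
\begin{equation}
b^2\le\sum_{\bf k}\Big(\sum_\lambda|\beta_{{\bf k}\lambda}|^2\Big)\Big(\sum_\lambda n_{{\bf k}\lambda}\Big)\le4\pi G\varepsilon Q_*^2=\frac{\gamma^2Q_*^2}{4}.
\end{equation}
Since $[\hat B,\hat B^\dagger]=\nu$, the triangle inequality gives
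\begin{equation}
\langle\hat\phi^2\rangle^{1/2}\le b+\sqrt{b^2+\nu}\le\gamma Q_*+\sqrt\nu.
\end{equation}
Consider the function that equals $\cos\sqrt x$ for $0\le x\le\pi^2$ and $-1$ for $x>\pi^2$. It never exceeds $\cos\sqrt x$. It is convex, because $\sin y/y$ decreases to zero on $[0,\pi]$. By Jensen's inequality, $V\geq\langle\cos\hat\phi\rangle\geq\cos(\langle\hat\phi^2\rangle^{1/2})$, and the lower bound follows.

For the upper bound, we choose the wave vector that attains $Q_*$ and the polarization that maximizes $|\beta_k|$. We place this mode in an equal mixture of the coherent states $|\pm\xi\rangle$, with $|\xi|^2=\varepsilon L^3/\omega_k$ and $\beta_k\xi>0$. All other modes are in the vacuum. This state is homogeneous, and it gives $V=e^{-\nu/2}\cos(2\beta_k\xi)=e^{-\nu/2}\cos(\gamma Q_*)$. This completes the proof.

Hence, $V_{\min}=\cos(\gamma Q_*)$ up to the negligible vacuum term. At fixed energy density, squeezing and other non-classical features give no appreciable advantage over a classical wave of random sign.

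\subsection{Thermal noise with any temperature and cut-off}

A thermal state spreads its energy over all frequencies below its cut-off, so it obeys a further bound. We pass to infinite volume. Let each mode be thermal, with occupation number $n(\omega)$, and suppose that the energy per mode $\omega n(\omega)$ does not increase with $\omega$. This covers the ABH state for any $\Theta$ and any monotonic cut-off. For every $\omega$,
\begin{equation}
\varepsilon=\frac1{\pi^2}\int_0^\infty d\omega'\,\omega'^3n(\omega')\geq\frac{\omega n(\omega)}{\pi^2}\int_0^\omega d\omega'\,\omega'^2=\frac{\omega^4n(\omega)}{3\pi^2}. \label{nbound}
\end{equation}
The state is Gaussian, so $\ln(V_0/V)=\int n(\omega)\,d\nu(\omega)$, where $d\nu$ is the spectrum of the radiated gravitons. It follows that
\begin{equation}
\ln\frac{V_0}{V}\le3\pi^2\varepsilon\int\frac{d\nu(\omega)}{\omega^4}. \label{thermal}
\end{equation}
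Neither $\Theta$ nor the cut-off appears here.

In the quadrupole approximation, $d\nu=\frac{G}{5\pi}\omega^5|\Delta\tilde Q(\omega)|^2d\omega$, where $\Delta Q^{ij}$ is the difference of the traceless mass quadrupoles \cite{Matsui1}. The Cauchy-Schwarz inequality and Parseval's identity then give
\begin{equation}
\ln\frac{V_0}{V}\le\frac{3\gamma^2}{80}\int_0^\infty d\omega\,\omega|\Delta\tilde Q|^2\le\frac{3\pi\gamma^2}{80}\left(\int dt\,|\Delta Q|^2\int dt\,|\Delta\dot Q|^2\right)^{1/2}. \label{thermalQ}
\end{equation}

\subsection{Observational constraints}

In GR, the energy of short-wavelength TT perturbations is a source of the background curvature \cite{Isaacson}. We write $\varepsilon=3\Omega H_0^2/(8\pi G)$, so that $\gamma=\sqrt{6\Omega}\,H_0$, and we take $H_0=67.4$ km/s/Mpc.

We use two limits on $\Omega$. The first is $\Omega\le1$. It follows from the present expansion rate of a spatially flat universe, and it holds whatever the origin of the noise. The second applies to backgrounds that were present in the early universe, at frequencies above $10^{-15}$ Hz today. Microwave background data, with other cosmological measurements, give $\Omega<3\times10^{-6}$ at 95\% confidence \cite{SPK,Pagano}. Hence,
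\begin{equation}
\frac{\hbar}{\gamma}\geq\begin{cases}1.9\times10^{-17}\ {\rm kg\,m^2},&\Omega\le1,\\ 1.1\times10^{-14}\ {\rm kg\,m^2},&\Omega\le3\times10^{-6}.\end{cases} \label{scale}
\end{equation}
With the second limit, Theorem 2 shows that a one per cent loss of visibility requires $Q_*>1.5\times10^{-15}\ {\rm kg\,m^2}$.

The ABH theory is used in the regime $\Theta\gg\Lambda$, where $\Lambda=2\pi f_\Lambda$ is the cut-off of the noise \cite{AH21}. Then $\varepsilon=\Theta\Lambda^3/(3\pi^2)$, and
\begin{equation}
\frac{\Theta}{T_P}\simeq1.3\times10^6\,\Omega\left(\frac{1\,{\rm Hz}}{f_\Lambda}\right)^3<4\left(\frac{1\,{\rm Hz}}{f_\Lambda}\right)^3, \label{Theta}
\end{equation}
where the inequality uses the second limit. This is stronger than the solar-system estimate of Ref.~\onlinecite{AH21} for all $f_\Lambda$ above $0.8$ kHz. If the noise reaches a trap frequency of $100$ kHz, then $\Theta<4\times10^{-15}T_P$. The estimates of Ref.~\onlinecite{AH21} contain no cut-off because they replace the variance of the noise, which is of order $G\Theta\Lambda$, by $\Theta/T_P$. That step amounts to placing $\Lambda$ at the Planck scale.

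There is also a direct constraint, which does not assume that the noise gravitates. Below the cut-off, $d\varepsilon/d\ln\omega=\Theta\omega^3/\pi^2$. For this spectral index, the LIGO-Virgo data in the band $20$--$292$ Hz give $d\Omega/d\ln\omega\le3.9\times10^{-10}$ at $25$ Hz, at 95\% credibility \cite{LVK}. This translates to $\Theta\le1.1\times10^{-8}T_P$ for any $f_\Lambda$ above that band.

\section{Types of experiments}

The numbers in this section are order-of-magnitude estimates for idealized set-ups. We assume that a heavy, rigid, freely floating mount takes up the recoil, and that the test body stays within a distance $R$ of the center of mass. A body of mass $M$, with mean position ${\bf x}$ and branch separation ${\bf d}$, then has $\Delta Q^{ij}$ equal to the traceless part of $M(x^id^j+x^jd^i)$.

\subsection{Optomechanical experiments}

Ref.~\onlinecite{AH21} considers a superposition with an energy difference $\Delta E\sim10^{-14}$ J, and it regards a decoherence rate of order $10^{-3}\,{\rm s}^{-1}$ as observable. In a trap of frequency $\omega_m$, the separation oscillates with amplitude $\sqrt{2\Delta E/(M\omega_m^2)}$. Eq.~(\ref{thermalQ}) bounds the ABH rate by
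\begin{equation}
\Gamma\lesssim\frac{3\pi}{20}\,\frac{\gamma^2MR^2\Delta E}{\hbar^2\omega_m}.
\end{equation}
For $M=10^{10}$ amu, $R=0.1$ m and $\omega_m=2\pi\times100$ kHz, the two limits in Eq.~(\ref{scale}) give $\Gamma\lesssim3\times10^{-6}\,{\rm s}^{-1}$ and $\Gamma\lesssim10^{-11}\,{\rm s}^{-1}$. No choice of $\Theta$ and $\Lambda$ brings this set-up to the stated sensitivity.

\subsection{Matter wave interferometry}

When $\hat\phi$ is computed from Eq.~(\ref{general}), we find that $Q_*\le\int dt\sum_\alpha|\Delta S_\alpha|$, with all wavelengths included. The term from $\hat D^{ij}$ contributes $\frac12\int dt\,|\Delta\dot Q|$, and the stress terms are relativistic corrections. Suppose that the separation opens to $d$ and closes once, while the body travels a distance of at most $2R$. Then
\begin{equation}
Q_*\lesssim M\int dt\,\big(|\dot{\bf x}||{\bf d}|+|{\bf x}||\dot{\bf d}|\big)\le4MRd.
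\end{equation}

Table I lists the resulting ceilings. The first row is typical of the MAQRO proposal \cite{MAQRO}. The second uses the 100 km baseline of Ref.~\onlinecite{AH21}. The third has the mass and separation proposed for tests of gravitational entanglement \cite{Bose}.

\begin{table}[h]
\caption{Upper estimates of the loss of visibility $1-V$, over all homogeneous graviton states.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$M$&$d$&$R$&$4MRd$ (kg m$^2$)&$\Omega\le1$&$\Omega\le3\times10^{-6}$\\
\hline
$10^{10}$ amu&100 nm&1 m&$7\times10^{-24}$&$6\times10^{-14}$&$2\times10^{-19}$\\
$10^{10}$ amu&100 nm&100 km&$7\times10^{-19}$&$6\times10^{-4}$&$2\times10^{-9}$\\
$10^{-14}$ kg&$250\ \mu$m&1 m&$1\times10^{-17}$&$0.13$&$4\times10^{-7}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The ceiling does not exclude an effect for widely separated arms. With the mass and baseline of the second row, and the second limit on $\Omega$, it becomes trivial for separations of a few millimeters.

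\subsection{Decoherence of photons}

For a photon of energy $E$ in arms of length $R$, we estimate $I\sim ERt_f/c$. For $E=1$ eV, $R=10^5$ km and $t_f=1$ s, the second limit on $\Omega$ gives $s\lesssim5\times10^{-6}$. This does not exclude phase noise at the level of $10^{-8}$ discussed in Ref.~\onlinecite{AH21}. However, that figure assumes $\Theta\sim T_P$. By Eq.~(\ref{Theta}), a primordial noise of this temperature must be cut off below about $2$ Hz.

\section{Conclusion}

In linearized gravity, the effect of a graviton background on a quantum experiment is limited by a single property of the state, its energy density. The bounds of Theorem 1 hold for any statistics and any dynamics of the apparatus, and their constants are optimal. Theorem 2 identifies the worst background for each interferometer.

The theorems assume a linear coupling and a factorized initial state. Theorem 1 also assumes bounded coupling operators, and we have not extended it to unbounded ones. The numerical ceilings assume that the noise gravitates, and that its local energy density is the cosmic mean. They do not cover Newtonian noise from nearby matter.

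Ref.~\onlinecite{AH21} assigns two tasks to GD experiments. The first is to distinguish GR and QFT from alternative theories, and our results make this test sharper. For a nanoparticle in a meter-sized apparatus, no allowed graviton state can imitate an observable collapse signal, such as that of the Diosi-Penrose model.

The second task is to decide whether gravity is emergent, by detecting the enhanced fluctuations of a spacetime macrostate. Here our results are restrictive. If these fluctuations propagate and gravitate as GR requires, an interferometer can lose a substantial part of its contrast only when $Q_*$ approaches the scale in Eq.~(\ref{scale}). An emergent theory that predicts such a loss far below this scale must also explain why its metric fluctuations do not contribute to the expansion of the universe.

\end{document}
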